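\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\gN{\mathfrak{N}}
\def\gM{\mathfrak{M}}
\def\gn{\mathfrak{n}}
\def\ga{\mathfrak{a}}
\def\cR{\mathcal{R}}
\def\vt{\vartheta}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Depth 2 inclusions and quantum groupoids]{Depth 2 inclusions and measured quantum groupoids: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enock proved that a regular depth 2 inclusion of von Neumann algebras $M_0\subset M_1$, with an invariant weight on $M'_0\cap M_1$, makes $M'_0\cap M_2$ a measured quantum groupoid, with a co-inverse, a scaling group, a modulus and a scaling operator. We give a short proof which needs neither the pentagonal relation nor the dual object. The coproduct is the action of $M'_0\cap M_2$ on $L^2(M_2)$, and its properties are read from one operator-valued weight on the linking algebra of $L^2(M_1)$ and $L^2(M_2)$.
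\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Hopf-bimodules and pseudo-multiplicative unitaries were devised by Vallin ([Val1], [Val2]) to express the duality of measured groupoids. Inclusions of von Neumann algebras are a main source of such objects. Enock and Nest [EN] obtained quantum groups from irreducible depth 2 inclusions. Enock and Vallin [EV] then attached a pseudo-multiplicative unitary to every depth 2 inclusion $M_0\subset M_1$ with a regular operator-valued weight $T_1$. For $II_1$ subfactors of finite index, the outcome is a finite quantum groupoid [NV].

\subsection{}
In [E3], which corrects and extends [E2], Enock assumes that $M'_0\cap M_1$ has a weight invariant under the modular group of $T_1$. He proves that $M'_0\cap M_2$ is then a Hopf-bimodule with a co-inverse, invariant operator-valued weights, a scaling group, a modulus and a scaling operator ([E3], 8.2 and 8.3), and he compares it with Lesieur's axioms ([E3], 9.2).

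That proof starts from the unitary of [EV], takes over much of chapters 4 to 7 of [E2], and passes to the inclusion $M_1\subset M_2$ to get the antipode and its polar decomposition. Two further chapters, on unbounded operators, give the modulus and a density theorem. The later accounts we know ([L2], [E4], [E5]) quote this result. The general theory of [L2] and [E4] yields the modulus once the axioms have been checked, but it is itself a long development, modelled on [KV].

\subsection{}
We prove the whole theorem directly. Put $N=M'_0\cap M_1$ and $A=M'_0\cap M_2$. Depth 2 gives $L^2(M_2)=L^2(M_1)\otimes_N L^2(A)$, and we take as coproduct the left action of $A$ on this space. Its right slices have the form $a\mapsto\sum y_j^*ay_j$ with $y_j\in M'_1$. Once the mirroring is known to be a co-inverse, its left slices have the same form with coefficients in $M_1$. Coassociativity and invariance are then immediate.

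The rest comes from one operator-valued weight $E:B\to M_2$, where $B$ is the endomorphism algebra of the right $M_0$-module $L^2(M_1)\oplus L^2(M_2)$. Composing $E$ with the two Haar weights gives two weights on $M'_0\cap B$. The modular group of the first can be computed on $M'_1\cap B$, and this gives the co-inverse and the scaling group. The modular group of the second preserves $M'_1\cap B$, and this forces the modulus to be a cocharacter. The density theorem reduces to a general property of bimodules.

\subsection{}
We rely on the standard theory of Connes, Haagerup and Sauvageot, and on Vaes' Radon--Nikodym theorem. From [EV] we need the module form of the depth 2 condition (\ref{depth}) and, for \ref{adapted} only, its passage to $M_1\subset M_2$. No result proved in [E3] is used.

Several ideas have earlier sources. A mirror form of our definition of the coproduct appears as a property in ([E3], 5.1). Identity (\ref{S}) is the strong invariance formula of [KV] and ([E3], 6.6), and Proposition \ref{flow} extends ([E3], 4.7(ii) and 4.8(iv)). The first half of Lemma \ref{rank} is the push-down argument of ([EN], 10.11) and [ILP]. The algebra $B$ is an instance of Connes' $2\times2$ matrix trick, and the proof of \ref{coinv} computes an adjoint in the sense of [AC]. The unitary in \ref{antipode} is built as in [V2]. The density of vectors bounded on both sides is Theorem 1 of [OOT].

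\subsection{}
Chapter \ref{pr} gathers the tools. The coproduct is defined in chapter \ref{cop}, and $E$ is studied in chapter \ref{link}. Chapter \ref{inv} treats the co-inverse and invariance, chapter \ref{mod} the scaling group and the modulus, and chapter \ref{dens} density and the antipode. The results are assembled in chapter \ref{main}.

\section{Preliminaries}
\label{pr}
We state the standard results that will be used and prove three lemmas, none of which involves depth 2. Weights and operator-valued weights are normal, semi-finite and faithful, unless we say otherwise.

\subsection{Weights and operator-valued weights [H], [T]}
\label{ovw}
The Gaussian averages of $x$ for a one-parameter group $\sigma$ are the entire elements $\sqrt{k/\pi}\int e^{-kt^2}\sigma_t(x)dt$. If $\varphi$ is a weight and $y$ is entire for $\sigma=\sigma^\varphi$, then
\begin{gather}
\Lambda_\varphi(xy)=J_\varphi\sigma_{i/2}(y)^*J_\varphi\Lambda_\varphi(x)\quad(x\in\gN_\varphi),\label{right}\\
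\varphi(y^*xy)\le\|\sigma_{i/2}(y)\|^2\varphi(x)\quad(x\ge0),\qquad
\varphi(xy)=\varphi(\sigma_i(y)x)\quad(x\in\gM_\varphi).\label{kms}
\end{gather}
We shall use the following converse ([H], part I, 3.2 and 4.4). Let $\vt$ be a one-parameter automorphism group of a von Neumann subalgebra. If every $\vt$-entire $y$ satisfies $\gN_\varphi y\subset\gN_\varphi$ and $\varphi(xy)=\varphi(\vt_i(y)x)$ on $\gM_\varphi$, then $\sigma^\varphi=\vt$ on that subalgebra.

Let $S$ be an operator-valued weight from $Q$ to $P$, let $\varphi$ be a weight on $P$, and put $\tilde\varphi=\varphi\circ S$. By Haagerup's theorems, $\sigma^{\tilde\varphi}$ extends $\sigma^\varphi$, and $(D\varphi'\circ S:D\varphi\circ S)_t=(D\varphi':D\varphi)_t$. Every weight on $Q$ whose modular group extends $\sigma^\varphi$ has the form $\varphi\circ S$. The restriction of $\sigma^{\tilde\varphi}$ to $P'\cap Q$ is denoted by $\sigma^S$. We extend $S$ normally to extended positive parts. Elements of the extended positive part of $P$ can be compared on the vectors $\Lambda_\varphi(x)$, because these contain a form core for each of them.

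Write $\tilde\Lambda$, $\tilde J$ for the objects attached to $\tilde\varphi$. The space $\tilde\Lambda(\gN_S\cap\gN_{\tilde\varphi})$ is dense. For $c\in\gN_S$, the formula $\Lambda_S(c)\Lambda_\varphi(x)=\tilde\Lambda(cx)$ defines a bounded map of right $P$-modules, and $\Lambda_S(d)^*\Lambda_S(c)=S(d^*c)$ ([EN], 10.6). Its mirror image
\[Y_c=\tilde J\Lambda_S(c)J_\varphi\]
is a map of left $P$-modules. Gaussian averaging of an increasing approximate unit of $\gM_S$ gives entire elements $c_j=c_j^*\in\gN_S$, with $\|c_j\|<1$, such that $\sigma^{\tilde\varphi}_z(c_j)\to1$ strongly and boundedly for each $z$.

Finally, if $Q$ acts faithfully on $L$, any normal $Q$-module $L'$ embeds in a multiple of $L$. So there are $Q$-linear maps $w_j:L'\to L$ with $\sum w_j^*w_j=1$, and for each $P$-linear map $Y$ with values in $L'$,
\begin{equation}\label{inner}
Y^*zY=\sum_j y_j^*zy_j\quad(z\in Q),\qquad\text{where the }y_j=w_jY\text{ are }P\text{-linear}.
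\end{equation}

\subsection{Lemma}
\label{Y}
{\it Let $c\in\gN_S$ and $x\in\gN_\varphi$.

(i) If $c\in\gN_{\tilde\varphi}$, then $Y_c\Lambda_\varphi(x)=x\tilde J\tilde\Lambda(c)$. Hence $\|x\tilde J\tilde\Lambda(c)\|^2=\omega_{J_\varphi\Lambda_\varphi(x)}(S(c^*c))$.

(ii) If $b\in Q$ and $bx\in\gN_{\tilde\varphi}$, then $bY_c\Lambda_\varphi(x)=\tilde Jc\tilde J\tilde\Lambda(bx)$. Hence $bY_c=\tilde Jc\tilde J\Lambda_S(b)$ for $b\in\gN_S$.

(iii) If $c$ is entire, then $Y_c\Lambda_\varphi(x)=\tilde\Lambda(x\sigma^{\tilde\varphi}_{-i/2}(c^*))$.

(iv) For $z\in Q^+$, the family $Y_c^*zY_c$ $(c\in\gN_S$, $\|c\|<1)$ is upward directed, with supremum $S(z)$.}

\begin{proof}
For $y\in\gN_\varphi$ we have $J_\varphi yJ_\varphi\Lambda_\varphi(x)=xJ_\varphi\Lambda_\varphi(y)$, so
\[Y_cJ_\varphi yJ_\varphi\Lambda_\varphi(x)=x\tilde J\tilde\Lambda(cy).\]
Letting $y$ run through an entire approximate unit gives (i). Multiplying first by $b$, and using $bx\tilde J\tilde\Lambda(cy)=\tilde Jcy\tilde J\tilde\Lambda(bx)$, gives (ii). For (iii), combine (ii) with (\ref{right}), let $b\to1$ in $\gN_S$, and use that $\tilde\Lambda$ is closed.

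If $c^*c\le d^*d$, then $c=vd$ for a contraction $v\in Q$. So $Y_c=\tilde Jv\tilde JY_d$ and $Y_c^*zY_c\le Y_d^*zY_d$. As the open unit ball of $\gM_S^+$ is directed, so is the family in (iv). Its supremum $k$ is affiliated to $P$, since $Y_{cu}=Y_cJ_\varphi uJ_\varphi$ for every unitary $u\in P$. It remains to prove that $\varphi(x^*kx)=\tilde\varphi(x^*zx)$. The inequality $\le$ follows from (ii) with $b=z^{1/2}$. By (iii), $\varphi(x^*kx)\ge\tilde\varphi(d_j^*x^*zxd_j)$, where $d_j=\sigma^{\tilde\varphi}_{-i/2}(c_j)\to1$. Lower semicontinuity gives the inequality $\ge$.
\end{proof}

\subsection{Spatial theory and the basic construction [C], [EN]}
\label{basic}
Let $\psi_0$ be a weight on $M_0$ and $L$ a faithful right $M_0$-module. For a $\psi_0^o$-bounded vector $\zeta$, we write $[\zeta]$ for Connes' operator $\theta^{\psi_0^o}(\zeta,\zeta)$. It lies in the commutant of the right action, and $[m\zeta]=m[\zeta]m^*$ for $m$ in this commutant. There is a family $(\xi_i)$ with $\sum[\xi_i]=1$. A weight $\psi$ on the commutant has a spatial derivative $D=d\psi/d\psi_0^o$, which satisfies
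\[\psi([\zeta])=\|D^{1/2}\zeta\|^2\in[0,\infty],\qquad\sigma^\psi_t=\Ad D^{it}.\]
The spatial derivatives are exactly the positive non-singular operators $D$ such that $D^{it}$ implements $\sigma^{\psi_0^o}_{-t}$ on the right action.

Given an operator-valued weight $T_1:M_1\to M_0$, we denote by $M_i$, $T_i$ the Jones tower, and put $\psi_i=\psi_{i-1}\circ T_i$. The objects attached to $\psi_i$ are $H_i$, $\Lambda_i$, $J_i$, $\Delta_i$, and $j_1(x)=J_1x^*J_1$. Thus $M_2=J_1M'_0J_1$, and $T_2$ is determined by $d\psi_2/d\psi_0^o=\Delta_1$. From now on, $Y_c:H_1\to H_2$ refers to $T_2$ and $\psi_1$.

\subsection{Lemma}
\label{rank}
{\it For $b\in\gN_{T_2}$, there are $x_i\in\gN_{\psi_1}$ such that the vectors $\Lambda_1(x_i)$ are $\psi_0^o$-bounded and}
\[b^*b=\sum_i[\Lambda_1(x_i)],\qquad J_1Y_b^*mY_bJ_1=\sum_ix_iJ_1mJ_1x_i^*\quad(m\in M_2).\]

\begin{proof}
Put $\zeta_i=b^*\xi_i$, so that $b^*b=\sum[\zeta_i]$. For $z\in\gN_{\psi_1}$ and $w\in\gN_{\psi_1}\cap\gN_{\psi_1}^*$,
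\begin{gather*}
\|\Delta_1^{1/2}z^*\zeta_i\|^2=\psi_2(z^*[\zeta_i]z)\le\|T_2(b^*b)\|\,\|\Lambda_1(z)\|^2,\\
(J_1wJ_1\zeta_i|\Lambda_1(z))=(\Delta_1^{1/2}z^*\zeta_i|\Lambda_1(w)).
\end{gather*}
So $\zeta_i$ is left bounded, that is, $\zeta_i=\Lambda_1(x_i)$ with $x_i\in\gN_{\psi_1}$. Let $c\in M_2$ be entire and $d=\sigma^{\psi_2}_{i/2}(c)$. By (\ref{right}),
\[\|cY_bJ_1\Lambda_1(z)\|^2=\psi_2(dz^*b^*bzd^*)=\sum_i\|\Delta_1^{1/2}d\Lambda_1(z^*x_i)\|^2=\sum_i\|cJ_1x_i^*\Lambda_1(z)\|^2.\]
This is the second formula for $m=c^*c$. The case $c=1$ shows that $\sum x_ix_i^*$ is bounded, so both sides are normal in $m$, and the formula holds on $M_2$.
\end{proof}

\subsection{Fiber products and Hopf-bimodules [S], [EV], [E4]}
\label{fiber}
Let $\chi$ be a weight on $N$. Let $\alpha$ and $\beta$ be a faithful representation and a faithful anti-representation of $N$ in a von Neumann algebra $A$, with commuting ranges. A vector $\xi$ of an $A$-module is $\alpha$-bounded if $\omega_\xi\circ\alpha\le C\chi$ for some $C$, and similarly for $\beta$.

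The symbols $\otimes$ and $*$ always denote the relative tensor product and the fiber product over $(N,\chi)$, with $\beta$ on the first leg and $\alpha$ on the second. So $A*A=(A'\otimes A')'$. The map $\rho_\eta:\xi\mapsto\xi\otimes\eta$ is bounded if $\eta$ is $\alpha$-bounded, and $\eta\mapsto\xi\otimes\eta$ is bounded if $\xi$ is $\beta$-bounded. The slice $(id*\omega_\eta)(X)$ is $\rho_\eta^*X\rho_\eta$. Left slices are defined in the same way, and Fubini's formula holds. We use two more standard facts.

(a) The commutant of $\beta(N)'\otimes1$ is $1\otimes\alpha(N)'$. Moreover, $x\otimes1=1\otimes y$ holds if and only if $x=\beta(z)$ and $y=\alpha(z)$ for some $z\in Z(N)$.

(b) Let $\pi$ be an automorphism of $N$ preserving $\chi$. If unitaries $u,v\in A$ implement $\pi$ on $\beta(N)$ and on $\alpha(N)$ respectively, then $\xi\otimes\eta\mapsto u\xi\otimes v\eta$ is a unitary $u\otimes v\in A*A$. Automorphisms of $A$ with $\pi_1\beta=\beta\pi$ and $\pi_2\alpha=\alpha\pi$ give an automorphism $\pi_1*\pi_2$ of $A*A$. An involutive anti-automorphism $R$ of $A$ with $R\alpha=\beta$ gives an anti-automorphism $\cR=\varsigma(R*R)$ of $A*A$, where $\varsigma$ is the flip. These maps act in the natural way on slices and on the operators $u\otimes v$; for instance, $\cR(u\otimes v)=R(v)\otimes R(u)$.

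A Hopf-bimodule is given by an injective normal homomorphism $\Gamma:A\to A*A$ such that
\[\Gamma(\alpha(n))=\alpha(n)\otimes1,\qquad\Gamma(\beta(n))=1\otimes\beta(n),\qquad(\Gamma*id)\Gamma=(id*\Gamma)\Gamma.\]
The map $R$ is a co-inverse if $\Gamma R=\cR\Gamma$. An operator-valued weight $T':A\to\beta(N)$ is right-invariant if $(T'*id)\Gamma(a)=1\otimes T'(a)$ for $a\in A^+$. This means that
\begin{equation}\label{ri}
T'\big((id*\omega_\eta)\Gamma(a)\big)=(id*\omega_\eta)\Gamma(T'(a))
\end{equation}
for all $\alpha$-bounded $\eta$; equivalently, $(\chi\beta^{-1}T'*id)\Gamma(a)=T'(a)$. Left invariance is the symmetric notion.

\subsection{Lemma}
\label{bounded}
{\it For any vector $\xi$ of an $A$-module, there are contractions $a_k\in A$, converging strongly to $1$, such that $a_k\xi$ is both $\alpha$-bounded and $\beta$-bounded.}

\begin{proof}
Put $\mu=\chi+\omega_\xi\circ\alpha$ and $n_k=\sqrt{k/\pi}\int e^{-kt^2}(D\chi:D\mu)_tdt$. Then $n_k\to1$, and $n_k\otimes e_{12}$ is entire for the balanced weight $\chi\oplus\mu$. By (\ref{kms}), $\mu(n_k^*\cdot n_k)\le C_k\chi$, so $\alpha(n_k)\xi$ is $\alpha$-bounded. In the same way we find $n'_k\to1$ such that $\beta(n'_k)\xi$ is $\beta$-bounded. Since $\alpha(N)$ and $\beta(N)$ commute, $a_k=\alpha(n_k)\beta(n'_k)$ is suitable.
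\end{proof}

\section{The coproduct}
\label{cop}
Here we fix the hypotheses and define $\Gamma$. Until the end of chapter \ref{inv}, the weight $\chi$ on the basis is arbitrary.

\subsection{Depth 2 inclusions}
\label{depth}
Let $M_0\subset M_1$ be $\sigma$-finite. We assume that the inclusion has depth 2, which means that $M'_0\cap M_1\subset M'_0\cap M_2\subset M'_0\cap M_3$ is a basic construction. We also assume that $T_1$ is regular, which means that $T_2|_{M'_0\cap M_2}$ and $T_3|_{M'_1\cap M_3}$ are semi-finite. Put
\[N=M'_0\cap M_1,\quad A=M'_0\cap M_2,\quad R=j_1|_A,\quad T=T_2|_A,\quad T'=RTR.\]
Let $\alpha$ be the inclusion of $N$ in $A$, and $\beta=R\alpha$, so that $\beta(N)=M'_1\cap M_2$. For a weight $\chi$ on $N$, put
\[\Phi=\chi\circ T,\qquad\Psi=\Phi\circ R=\chi\circ\beta^{-1}\circ T',\qquad\gn=\gN_T\cap\gN_\Phi.\]
We write $K$, $\Lambda$, $J$, $\Delta$, $\sigma$ for the objects attached to $\Phi$, and $\sigma'_t=\sigma^\Psi_t=R\sigma_{-t}R$. For $c\in\gn$, we put $\phi_c=\omega_{J\Lambda(c)}\in A_*$. These functionals separate the points of $A$.

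By ([EV], 3.8--3.10), $M'_0\cap M_3$ acts faithfully, by composition, on a Hilbert space completion of the space of $(M_0,M_1)$-bimodule maps $H_1\to H_2$, in which $\Lambda_{T_2}(\gn)$ is dense. The projection onto the closed span of $\Lambda_{T_2}(\gn)H_1$ lies in $M'_0\cap M_3$ and acts there as the identity, so it is $1$. After applying $J_2$, this reads:
\begin{equation}\label{D}
\text{the ranges of the }Y_c,\ c\in\gn,\text{ span a dense subspace of }H_2.
\end{equation}
We shall use the hypotheses only through (\ref{D}) and the semi-finiteness of $T$.

For $c\in\gN_T$, the map $Y_c$ commutes with the left action of $M_1$ and the right action of $M_0$. We can therefore define normal completely positive maps from $A$ to $A$ by
\[q_c(a)=Y_c^*aY_c,\qquad p_c=R\circ q_c\circ R.\]
For $b,c\in\gN_T$, Lemma \ref{Y}(ii) gives $q_c(b^*b)=\Lambda_{T_2}(b)^*J_2c^*cJ_2\Lambda_{T_2}(b)$, that is,
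\begin{equation}\label{S}
q_c(b^*b)=R(q_b(c^*c)).
\end{equation}

\subsection{Proposition}
\label{Gamma}
{\it The formula $U(\xi\otimes J\Lambda(c))=Y_c\xi$ $(\xi\in H_1$, $c\in\gn)$ defines a unitary $U:H_1\otimes K\to H_2$. The map $\Gamma(a)=U^*aU$ is an injective normal homomorphism from $A$ to $A*A$. We have $\Gamma(n)=n\otimes1$ for $n\in N$, and $(id*\phi_c)\Gamma=q_c$ for $c\in\gn$.}

\begin{proof}
By \ref{Y}(i), applied to $T$ and $\chi$, the vector $J\Lambda(c)$ is $\alpha$-bounded, and
\[\rho_{J\Lambda(d)}^*\rho_{J\Lambda(c)}=\beta(T(c^*d))=Y_d^*Y_c.\]
So $U$ is isometric, and it is onto by (\ref{D}). It carries $x\otimes1$ to $x$ for $x\in M_1$, and $J_1mJ_1\otimes1$ to $J_2mJ_2$ for $m\in M_0$. It carries $1\otimes JaJ$ to $J_2aJ_2$ for $a\in A$. The commutant of $A$ on $H_1$ is generated by $M_0$ and $J_1M_0J_1$, so $\Gamma(A)$ commutes with $A'\otimes A'$. The last two formulas follow at once.
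\end{proof}

\section{Modular theory on the linking algebra}
\label{link}
We now construct $E$, evaluate it on enough elements (\ref{Eformula}), and compute the modular group of $\Phi\circ E$ on the commutant of $M_1$ (\ref{flow}).

\subsection{Definitions}
\label{defB}
On $L=H_1\oplus H_2$, let $M_2$ act on the left and $M_0$ on the right. Let $B$ be the commutant of the right action, let $e\in B$ be the projection onto $H_1$, and put
\[B_0=M'_0\cap B,\qquad B_1=M'_1\cap B.\]
We regard each $Y_c$, $c\in\gN_T$, as an element of $B_1$ which vanishes on $H_2$.

By \ref{basic}, $D=\Delta_1\oplus\Delta_2$ is the spatial derivative of a weight on $B$. Its modular group $\vt_t=\Ad D^{it}$ extends $\sigma^{\psi_2}_t$. So this weight is $\psi_2\circ E$ for an operator-valued weight $E:B\to M_2$, and
\begin{equation}\label{E}
\psi_2(m^*E([\zeta])m)=\|D^{1/2}m^*\zeta\|^2\qquad(m\in M_2).
\end{equation}
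Taking $\zeta\in H_1$ and summing, we get $E(me)=m$ for $m\in M_2^+$. Taking $\zeta=\Lambda_2(y)$ and $m\in\gN_{\psi_2}$, we get $E([\Lambda_2(y)])=yy^*$ whenever $\Lambda_2(y)$ is $\psi_0^o$-bounded.

The group $\vt$ preserves $A$ and $B_1$. On $A$ it commutes with $R$ and $T$, and on $N$ it is $\sigma^{T_1}$. We have $\vt_t(Y_c)=Y_{\vt_t(c)}$. Let $\ga\subset\gN_T$ be the linear span of the elements $\vt_z(c)$, where $z\in\mathbb C$ and $c$ is a Gaussian average, for $\vt$, of an element of $\gN_T$. Then $\ga$ is strongly dense in $A$, and (\ref{D}) holds with $\ga$ in place of $\gn$. For $c\in\ga$, the operator $Y_c$ is entire, and we put
\[Z_c=\vt_{i/2}(Y_c)=Y_{\vt_{-i/2}(c)}.\]

\subsection{Lemma}
\label{Eformula}
{\it For $b\in\gN_T$ and $c\in\ga$, we have $E(Z_cb^*bZ_c^*)=p_b(c^*c)$. The restriction of $E$ to $B_0$ is a semi-finite operator-valued weight from $B_0$ to $A$.}

\begin{proof}
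Take $(x_i)$ as in \ref{rank}, so that $p_b(a)=\sum x_iax_i^*$. By \ref{Y}(iii), $Z_c\Lambda_1(x_i)=\Lambda_2(x_ic^*)$. Hence
\[E(Z_cb^*bZ_c^*)=\sum_iE([\Lambda_2(x_ic^*)])=\sum_ix_ic^*cx_i^*=p_b(c^*c).\]
Since $E$ is an $M_0$-bimodule map, it sends $B_0^+$ to the extended positive part of $A$. The left ideal $\gN_E\cap B_0$ contains $e$ and all the $bZ_c^*$. By (\ref{D}) these have no common kernel, so the ideal is dense in $B_0$.
\end{proof}

\subsection{Proposition}
\label{flow}
{\it The modular group of the weight $\Omega=\Phi\circ E|_{B_0}$ coincides with $\vt$ on $B_1$.}

\begin{proof}
Put $S=T_2\circ E$, so that $\Omega=\chi\circ S|_{B_0}$. Let $y\in B_1$ be entire for $\vt$. Apply (\ref{kms}) for the weight $\psi_1\circ S$ to $z^*xz$, with $z\in\gN_{\psi_1}$. Since $y$ commutes with $z$, we obtain
\[S(y^*xy)\le\|\vt_{i/2}(y)\|^2S(x)\quad(x\in B^+),\qquad S(xy)=S(\vt_i(y)x)\quad(x\in\gM_S).\]
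Restrict these relations to $B_0$ and apply $\chi$. The first shows that right multiplication by any such $y$ preserves $\gN_\Omega$ and is bounded on $H_\Omega$. The second gives $\Omega(x_1^*x_2y)=\Omega(\vt_i(y)x_1^*x_2)$ for $x_1,x_2\in\gN_S\cap\gN_\Omega$, hence, by continuity in $H_\Omega$, for $x_1,x_2\in\gN_\Omega$. The converse of (\ref{kms}) now applies.
\end{proof}

\subsection{Corollary}
\label{base}
{\it For $n\in N$, we have $\sigma_t(\beta(n))=\beta(\sigma^{T_1}_t(n))$ and $\Gamma(\beta(n))=1\otimes\beta(n)$.}

\begin{proof}
The first formula holds because $\beta(N)\subset A\cap B_1$ and $\sigma^\Omega$ extends $\sigma$. Let $y\in\beta(N)$ be entire and $y'=\sigma_{-i/2}(y^*)=\vt_{-i/2}(y^*)$. As $y'$ commutes with $M_1$, (\ref{right}) shows that, for $c\in\gn$, we have $cy'\in\gn$, $Y_{cy'}=yY_c$ and $J\Lambda(cy')=yJ\Lambda(c)$. Thus $yU=U(1\otimes y)$.
\end{proof}

\section{Co-inverse and invariance}
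\label{inv}
The co-inverse is obtained first. The other axioms follow from it and from (\ref{inner}).

\subsection{Theorem}
\label{coinv}
{\it We have $(\phi_bR*id)\Gamma=p_b$ for $b\in\gn$, and $\Gamma R=\cR\Gamma$.}

\begin{proof}
Let $b,d\in\gn$ and $c\in\ga$. Lemma \ref{Y}(i), applied to $E|_{B_0}$ and $\Phi$, says that
\[\|dJ_\Omega\Lambda_\Omega(z)\|^2=\phi_d(E(z^*z))\qquad(z\in\gN_E\cap\gN_\Omega).\]
Put $\zeta=J_\Omega\Lambda_\Omega(be)$. Taking $z=be$ and using $\phi_d(b^*b)=\phi_b(d^*d)$, we see that $\omega_\zeta=\phi_b$ on $A$. By (\ref{right}) and \ref{flow}, $e\zeta=\zeta$ and $Y_c\zeta=J_\Omega\Lambda_\Omega(bZ_c^*)$. Taking $z=bZ_c^*$ and using \ref{Eformula}, we get
\[\phi_b(q_c(d^*d))=\|dY_c\zeta\|^2=\phi_d(p_b(c^*c)).\]
By (\ref{S}), the left side is $\phi_bR(q_d(c^*c))$. The elements $c^*c$ span a dense subspace of $A$, so $\phi_bR\circ q_d=\phi_d\circ p_b$. By Fubini's formula, this means that $(\phi_bR*id)\Gamma=p_b$. Therefore
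\[(id*\phi_b)\cR\Gamma=R\circ p_b=q_b\circ R=(id*\phi_b)\Gamma R,\]
and these slices separate the points of $A*A$.
\end{proof}

\subsection{Theorem}
\label{hopf}
{\it The coproduct $\Gamma$ is coassociative, $T'$ is right-invariant, and $T$ is left-invariant.}

\begin{proof}
Let $\eta\in K$ be $\alpha$-bounded. The map $U\rho_\eta:H_1\to H_2$ is $M_1$-linear. So (\ref{inner}), applied to $M_1\subset M_2$, gives
\[(id*\omega_\eta)\Gamma(a)=\sum_jy_j^*ay_j,\qquad y_j\in M'_1\subset\mathcal L(H_1).\]
By \ref{coinv} and \ref{rank}, $(\phi_bR*id)\Gamma(a)=\sum x_iax_i^*$ with $x_i\in M_1$. These two maps commute. Their two compositions are the slices of $(\Gamma*id)\Gamma$ and $(id*\Gamma)\Gamma$ by $\phi_bR*id*\omega_\eta$, so $\Gamma$ is coassociative.

Next, $T'$ is the restriction of the operator-valued weight $j_1T_2j_1:M'_0\to M'_1$. Hence $T'(\sum y_j^*ay_j)=\sum y_j^*T'(a)y_j$ for $a\in A^+$, which is (\ref{ri}). Applying $\cR$ gives the left invariance of $T$.
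\end{proof}

\section{The scaling group and the modulus}
\label{mod}
From now on, $\chi$ is invariant under $\sigma^{T_1}$. Then $\Phi$ and $\Psi$ are invariant under $\vt$, so $\vt$ commutes with $\sigma$ and $\sigma'$. By \ref{base}, the three groups act on the two copies of $N$ as follows:
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\vt_t&\sigma_t&\sigma'_{-t}\\ \hline
\alpha(N)&\sigma^{T_1}_t&\sigma^\chi_t&\sigma^{T_1}_t\\
\beta(N)&\sigma^{T_1}_t&\sigma^{T_1}_t&\sigma^\chi_t
\end{array}
\end{equation}
This table shows that all the products below make sense, as in \ref{fiber}(b).

\subsection{Theorem}
\label{tau}
{\it The groups $\sigma$ and $\sigma'$ commute. The group $\tau_t=\sigma_t\vt_{-t}\sigma'_{-t}$ commutes with $\sigma$, $\sigma'$ and $R$, and acts as $\sigma^\chi_t$ on $\alpha(N)$ and on $\beta(N)$. Moreover,}
\begin{gather}
\Gamma\vt_t=(\vt_t*\vt_t)\Gamma,\qquad\Gamma\sigma_t=(\sigma_t*\vt_t)\Gamma,\label{R12}\\
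\Gamma\sigma_t=(\tau_t*\sigma_t)\Gamma,\qquad\Gamma\tau_t=(\tau_t*\tau_t)\Gamma.\label{R34}
\end{gather}

\begin{proof}
Let $c\in\gn$. Apply $\vt_t$, and then $\sigma^\Omega_t$, to the identity $Y_c^*aY_c=q_c(a)e$ in $B_0$. By \ref{flow},
\[\vt_tq_c=q_{\vt_t(c)}\vt_t,\qquad\sigma_tq_c=q_{\vt_t(c)}\sigma_t.\]
These are the slices of (\ref{R12}). They also show that $\sigma_t\vt_{-t}$ commutes with every $q_c$.

By \ref{coinv}, the second formula of (\ref{R12}) gives $\Gamma\sigma'_t=(\vt_{-t}*\sigma'_t)\Gamma$. So $\Gamma\sigma_s\sigma'_t$ and $\Gamma\sigma'_t\sigma_s$ are both equal to $(\sigma_s\vt_{-t}*\vt_s\sigma'_t)\Gamma$, and $\sigma$ commutes with $\sigma'$. The stated commutation properties of $\tau$, and its action on the basis, follow.

For $b\in\gn$, two uses of (\ref{S}) give
\[\sigma'_{-t}q_c(b^*b)=R\sigma_tq_b(c^*c)=Rq_{\vt_t(b)}(\sigma_t(c^*c))=q_{\sigma_t(c)}(\vt_t(b^*b)).\]
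Applying $\sigma_t\vt_{-t}$, we find
\begin{equation}\label{tauq}
\tau_tq_c=q_{\sigma_t(c)}\sigma_t,
\end{equation}
which is the first formula of (\ref{R34}). Composing it with the formulas for $\Gamma\vt_{-t}$ and $\Gamma\sigma'_{-t}$ gives the second.
\end{proof}

\subsection{Proposition}
\label{normal}
{\it The cocycle $u_t=(D\Psi:D\Phi)_t\in A$ satisfies $u_tB_1u_t^*=B_1$.}

\begin{proof}
We have $(D\Psi\circ E|_{B_0}:D\Omega)_t=u_t$, and $\sigma^\Omega$ preserves $B_1$ by \ref{flow}. It is therefore enough to show that the modular group of $\Psi\circ E|_{B_0}$ preserves $B_1$. We do so by factoring this weight through an operator-valued weight onto $B_1$. Commutants are taken on $L$.

As a left $M_1$-module, $L$ is a summand of a multiple of $H_1$, with $eL$ as one of the copies. Reducing $j_1T_2j_1\otimes id$ gives an operator-valued weight $\tilde T:M'_0\to M'_1$, whose reduction by $e$ is $j_1T_2j_1$. The algebra $M'_1$ contains the right action of $M_0$, as well as $M'_2$ and the $Y_c$. So the bimodule property of $\tilde T$ has three consequences.
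\begin{itemize}
\item $\tilde T$ sends $B_0^+$ to the extended positive part of $B_1$.
\item For $a\in A^+$, $\tilde T(a)$ is affiliated to $M_2$; reducing by $e$ gives $\tilde T(a)=T'(a)$.
\item For $a\in\gM_{T'}^+$, $\tilde T$ is bounded on $ae$ and on $Y_caY_c^*$; by (\ref{D}), it is semi-finite on $B_0$.
\end{itemize}
By \ref{Y}(iv) and (\ref{inner}), applied to $E$, the map $z\mapsto E(z)(1-e)$ is the supremum of a directed family of maps $z\mapsto\sum y_j^*zy_j$, with $y_j\in M'_2\subset M'_1$. Each of these commutes with $\tilde T$. As $\tilde T$ is normal and $M_2$ acts faithfully on $H_2$, we get
\[T'(E(z))=E(\tilde T(z))\qquad(z\in B_0^+).\]
Hence $\Psi\circ E=\nu\circ\tilde T$ on $B_0^+$, where $\nu=\chi\circ\beta^{-1}\circ E|_{B_1}$. The normal faithful weight $\nu$ is semi-finite: for $z\in\gM^+_{\Psi\circ E}$, it is finite on $\tilde T(z)$, whose support dominates that of $z$. So the modular group of $\Psi\circ E|_{B_0}$ extends $\sigma^\nu$, and preserves $B_1$.
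\end{proof}

\subsection{Theorem}
\label{modulus}
{\it There are positive non-singular operators $\delta$, affiliated to $A$, and $\lambda$, affiliated to $Z(M_0)\cap Z(M_1)$, such that}
\begin{gather*}
(D\Psi:D\Phi)_t=\lambda^{it^2/2}\delta^{it},\qquad\sigma_s(\delta^{it})=\lambda^{ist}\delta^{it},\\
\Phi\circ\sigma'_t=\Phi\circ\tau_{-t}=\Phi(\lambda^{t/2}\cdot\lambda^{t/2}),\qquad\Gamma(\delta^{it})=\delta^{it}\otimes\delta^{it}.
\end{gather*}

\begin{proof}
Since $\sigma$ and $\sigma'$ commute, Vaes' theorem ([V1], 5.2) provides unique $\delta$ and $\lambda$, affiliated to $A$ and $Z(A)$, which satisfy the first two formulas. We have $\Phi\circ\tau_{-t}=\Phi\circ\sigma'_t=\Phi(u_t\cdot u_t^*)$. The cocycle of this weight with respect to $\Phi$ is $u_t^*\sigma_s(u_t)=\lambda^{ist}$, which gives the third formula.

From $R(u_t)=u_{-t}$ and $\vt_s(u_t)=u_t$, we get $R(\delta)=\delta^{-1}$, $R(\lambda)=\lambda$ and $\vt_s(\delta)=\delta$. By (\ref{table}), $\Ad\delta^{it}=\sigma'_t\sigma_{-t}$ acts as $\sigma^{T_1}_{-t}\sigma^\chi_{-t}$ on both copies of $N$. So the one-parameter group $v_t=\delta^{it}\otimes\delta^{it}$ is defined.

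As $\lambda^{ist}=u_{s+t}u_s^*u_t^*$, Proposition \ref{normal} shows that $\delta^{it}$ normalizes $B_1$, hence also $B'_1$. The algebra $B'_1$ is generated by $M_1$ and the right action of $M_0$. So it consists of the operators $x\oplus U(x\otimes1)U^*$, with $x\in\beta(N)'\subset\mathcal L(H_1)$. Therefore
\[\Gamma(\delta^{it})(x\otimes1)\Gamma(\delta^{-it})=\delta^{it}x\delta^{-it}\otimes1=v_t(x\otimes1)v_t^*.\]
By \ref{fiber}(a), there is a unitary $z_t\in A\cap N'$ such that
\[\Gamma(\delta^{it})=v_t(1\otimes z_t).\]
Applying $\cR$ gives $\Gamma(\delta^{-it})=(R(z_t)\otimes1)v_{-t}$, and taking adjoints gives $\Gamma(\delta^{-it})=(1\otimes z_t^*)v_{-t}$. By \ref{fiber}(a) again, $z_t\in Z(N)$ and $z_t=z_t^*$. By (\ref{R12}), $z_t$ is fixed by $\vt$. Being central, it is also fixed by $\sigma^\chi$, so it commutes with $\delta^{is}$. Thus $z_{s+t}=z_sz_t$, and $z_t=z_{t/2}^2=1$. This proves the last formula.

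Now apply $\Gamma\sigma_s=(\sigma_s*\vt_s)\Gamma$ to $\delta^{it}$. We get $\Gamma(\lambda^{it})=\lambda^{it}\otimes1$ and then, by $\cR$, $\Gamma(\lambda^{it})=1\otimes\lambda^{it}$. Hence $\lambda^{it}\in N\cap\beta(N)=Z(M_1)$. For $c\in\gn$, it follows that
\[J_2\lambda^{-it}J_2Y_c=Y_{c\lambda^{-it}}=Y_c\lambda^{it}=\lambda^{it}Y_c.\]
By (\ref{D}), $\lambda^{it}$ belongs to $Z(M_2)=j_1(Z(M_0))$. As $R(\lambda)=\lambda$, it belongs to $Z(M_0)$.
\end{proof}

\section{Density and the antipode}
\label{dens}
Both results of this chapter rest on Lemma \ref{bounded}. We call a vector bi-bounded if it is both $\alpha$-bounded and $\beta$-bounded.

\subsection{Theorem}
\label{density}
{\it There is a weakly dense subspace $\mathfrak e$ of $A$, contained in $\gN_\Phi$, such that $\Lambda(\mathfrak e)$ is dense in $K$ and all vectors of $\Lambda(\mathfrak e)$ and $J\Lambda(\mathfrak e)$ are bi-bounded.}

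\begin{proof}
Bi-boundedness is preserved by $JAJ$. By (\ref{table}), it is also preserved by $\Delta^{it}$, with the same bounds. Let $\mathfrak l$ be the space of $\sigma$-entire $x$ such that, for all $z\in\mathbb C$, $\sigma_z(x)\in\gN_\Phi$ and $\Lambda(\sigma_z(x))$ is bi-bounded. For $x\in\gN_\Phi$, choose $a_k$ as in \ref{bounded} for the vector $\Lambda(x)$. The Gaussian averages of $a_kx$ lie in $\mathfrak l$. So $\mathfrak l$ is dense in $A$, and $\Lambda(\mathfrak l)$ is dense in $K$. For $x,y\in\mathfrak l$,
\[\Lambda(xy^*)=J\sigma_{-i/2}(y)J\Lambda(x),\qquad J\Lambda(xy^*)=\Lambda(\sigma_{-i/2}(y)\sigma_{i/2}(x)^*).\]
The first vector is bi-bounded, and the second is of the same form. We take for $\mathfrak e$ the linear span of the $xy^*$.
\end{proof}

\subsection{Proposition}
\label{antipode}
{\it For $\xi,\eta\in K$ such that $\xi$ and $J\eta$ are $\alpha$-bounded, put
\[V(\xi,\eta)=J_1(U\rho_{J\eta})^*J_2U\rho_\xi\in A.\]
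These are the slices $(\omega_{\xi,\eta}*id)(V)$ of the unitary $V$ which compares $U$ with its mirror image. If $\xi,J\xi,\eta,J\eta$ are $\alpha$-bounded, then $V(\xi,\eta)$ lies in the domain of $\tau_{-i/2}$, and}
\[R\,\tau_{-i/2}(V(\xi,\eta))=V(\eta,\xi)^*.\]

\begin{proof}
The operator $V(\xi,\eta)$ commutes with both actions of $M_0$, so it belongs to $A$. By definition, $R(V(\xi,\eta))=V(J\eta,J\xi)$. By \ref{Y}(ii), $V(J\Lambda(c^*c),\Lambda(b^*b))=q_c(b^*b)$ for $b,c\in\gn$. This element is self-adjoint, and (\ref{tauq}) describes its image under $\tau_t$. Hence, with $\mathfrak m$ the linear span of the $c^*c$,
\begin{equation}\label{V}
\tau_t(V(\xi,\eta))=V(\Delta^{it}\xi,\Delta^{it}\eta),\qquad V(\xi,\eta)^*=V(J\Delta^{-1/2}\xi,J\Delta^{1/2}\eta)
\end{equation}
for $\xi\in J\Lambda(\mathfrak m)$ and $\eta\in\Lambda(\mathfrak m)$.

If $\zeta,\zeta'\in H_1$ are bi-bounded, then $(V(\xi,\eta)\zeta|\zeta')$ is continuous in $(\xi,\eta)$. Such vectors are dense by \ref{bounded}, and they are preserved by the unitaries $\delta^{it}\Delta_1^{it}$, which implement $\tau_{-t}$. The space $\Lambda(\mathfrak m)$ is dense and $\Delta^{it}$-invariant, hence a core for $\Delta^{1/2}$. So each formula of (\ref{V}) holds whenever both sides are defined.

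For the Gaussian averages $\xi_k,\eta_k$ of $\xi,\eta$ under $\Delta^{it}$, we deduce
\[\tau_{-i/2}(V(\xi_k,\eta_k))=V(\Delta^{1/2}\xi_k,\Delta^{-1/2}\eta_k)=R(V(\eta_k,\xi_k)^*).\]
The bounded sequences $V(\xi_k,\eta_k)$ and $V(\eta_k,\xi_k)$ converge weakly to $V(\xi,\eta)$ and $V(\eta,\xi)$, and $\tau_{-i/2}$ is $\sigma$-weakly closed.
\end{proof}

\section{The relative commutants as measured quantum groupoids}
\label{main}
We collect the results, which give ([E3], 8.2 and 8.3), and deduce ([E3], 9.2).

\subsection{Theorem}
\label{thmain}
{\it Suppose that the $\sigma$-finite von Neumann algebras $M_0\subset M_1$ form a depth 2 inclusion, and that $T_1:M_1\to M_0$ is a regular operator-valued weight. Put $N=M'_0\cap M_1$, $A=M'_0\cap M_2$ and $T=T_2|_A$.

(i) There is a coproduct $\Gamma$ for which $(N,A,id,j_1,\Gamma)$ is a Hopf-bimodule with co-inverse $j_1$. The operator-valued weight $T$ is left-invariant, and $j_1Tj_1$ is right-invariant.

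Suppose also that $\chi$ is a weight on $N$ invariant under $\sigma^{T_1}$, and put $\Phi=\chi\circ T$ and $\Psi=\Phi\circ j_1$.

(ii) The groups $\sigma^\Phi$ and $\sigma^\Psi$ commute. There is a one-parameter automorphism group $\tau$ of $A$ which extends $\sigma^\chi$, commutes with $\sigma^\Phi$, $\sigma^\Psi$ and $j_1$, and satisfies
\[\Gamma\sigma^\Phi_t=(\tau_t*\sigma^\Phi_t)\Gamma,\qquad\Gamma\tau_t=(\tau_t*\tau_t)\Gamma.\]
The map $j_1\tau_{-i/2}$ is an antipode, in the sense of \ref{antipode}.

(iii) There are positive non-singular operators $\delta$ and $\lambda$, affiliated to $A$ and to $Z(M_0)\cap Z(M_1)$, such that
\begin{gather*}
(D\Psi:D\Phi)_t=\lambda^{it^2/2}\delta^{it},\qquad\sigma^\Phi_s(\delta^{it})=\lambda^{ist}\delta^{it},\\
\Phi\circ\sigma^\Psi_t=\Phi\circ\tau_{-t}=\Phi(\lambda^{t/2}\cdot\lambda^{t/2}).
\end{gather*}
The unitaries $\delta^{it}\otimes\delta^{it}$ are defined on elementary tensors, and their generator satisfies $\Gamma(\delta)=\delta\otimes\delta$.

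(iv) There is a dense subspace $\mathfrak e\subset\gN_\Phi$ such that $\Lambda_\Phi(\mathfrak e)$ and $J_\Phi\Lambda_\Phi(\mathfrak e)$ are dense in $H_\Phi$ and consist of vectors bounded for both $id$ and $j_1$.}

\begin{proof}
Part (i) is \ref{Gamma}, \ref{base}, \ref{coinv} and \ref{hopf}. Part (ii) is \ref{tau} and \ref{antipode}, part (iii) is \ref{modulus}, and part (iv) is \ref{density}.
\end{proof}

\subsection{Remarks}
By (i) and (ii), $(N,A,id,j_1,\Gamma,T,j_1Tj_1,\chi)$ is a measured quantum groupoid in the sense of [L2] and [E4].

We have normalized $\delta$ and $\lambda$ as in [KV]. Those of ([E3], 8.3) are their inverses, and the last weight identity there should be read with $\sigma^\Psi_{-t}$ in place of $\sigma^\Psi_t$.

Formulas 5.1(i), 5.6(ii) and 6.6(iii) of [E3] identify our $\Gamma$ and $V$ with the coproduct and the unitary used there, through the isomorphism $a\mapsto Jj_1(a)^*J$ of $A$ with its commutant. Our proofs do not depend on this comparison.

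\subsection{Theorem}
\label{adapted}
{\it In the setting of \ref{thmain}, suppose that $\sigma^\chi_t=\sigma^{T_1}_t$ for all $t$. Then the structure on $M'_1\cap M_3$ obtained from $M_1\subset M_2$, $T_2$ and $\chi\circ j_1$ is a measured quantum groupoid in the original, adapted, sense of [L1].}

\begin{proof}
Besides a Hopf-bimodule with left- and right-invariant operator-valued weights $T$ and $T'$, that definition asks for a weight $\chi$ on the basis with
\[\sigma^T_t\beta=\beta\sigma^\chi_{-t},\qquad\sigma^{T'}_t\alpha=\alpha\sigma^\chi_t.\]
By (\ref{table}), the structure of \ref{thmain} has this property exactly when $\sigma^\chi_t=\sigma^{T_1}_{-t}$.

The inclusion $M_1\subset M_2$ again has depth 2, with $T_2$ regular ([EV]; see also [E5], 2.5). For $n\in N$, the hypothesis gives
\[\sigma^{\chi\circ j_1}_t(j_1(n))=j_1(\sigma^\chi_{-t}(n))=j_1(\sigma^{T_1}_{-t}(n))=\sigma^{T_2}_{-t}(j_1(n)).\]
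So $\chi\circ j_1$ is invariant under $\sigma^{T_2}$, and it satisfies the required condition for $M_1\subset M_2$.
\end{proof}

\section{Bibliography}
\noindent
[AC] L. Accardi, C. Cecchini: Conditional expectations in von Neumann algebras and a theorem of Takesaki, {\it J. Funct. Anal.} {\bf 45} (1982), 245--273.

[C] A. Connes: On the spatial theory of von Neumann algebras, {\it J. Funct. Anal.} {\bf 35} (1980), 153--164.

[E2] M. Enock: Inclusions of von Neumann algebras and quantum groupo\"{\i}ds II, {\it J. Funct. Anal.} {\bf 178} (2000), 156--225.

[E3] M. Enock: Inclusions of von Neumann algebras and quantum groupo\"{\i}ds III, {\it J. Funct. Anal.} {\bf 223} (2005), 311--364. Numbers refer to arXiv:math/0405480.

[E4] M. Enock: Measured quantum groupoids in action, {\it M\'em. Soc. Math. Fr.} {\bf 114} (2008); arXiv:0710.5364.

[E5] M. Enock: Outer actions of measured quantum groupoids, arXiv:0909.1206.

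[EN] M. Enock, R. Nest: Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras, {\it J. Funct. Anal.} {\bf 137} (1996), 466--543.

[EV] M. Enock, J.-M. Vallin: Inclusions of von Neumann algebras and quantum groupo\"{\i}ds, {\it J. Funct. Anal.} {\bf 172} (2000), 249--300.

[H] U. Haagerup: Operator valued weights in von Neumann algebras I, II, {\it J. Funct. Anal.} {\bf 32} (1979), 175--206, and {\bf 33} (1979), 339--361.

[ILP] M. Izumi, R. Longo, S. Popa: A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, {\it J. Funct. Anal.} {\bf 155} (1998), 25--63.

[KV] J. Kustermans, S. Vaes: Locally compact quantum groups, {\it Ann. Sci. ENS} {\bf 33} (2000), 837--934.

[L1] F. Lesieur: thesis, Universit\'e d'Orl\'eans; see also arXiv:math/0409380.

[L2] F. Lesieur: Measured quantum groupoids, {\it M\'em. Soc. Math. Fr.} {\bf 109} (2007); arXiv:math/0504104.

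[NV] D. Nikshych, L. Vainerman: A characterization of depth 2 subfactors of $II_1$ factors, {\it J. Funct. Anal.} {\bf 171} (2000), 278--307.

[OOT] R. Okayasu, N. Ozawa, R. Tomatsu: Haagerup approximation property via bimodules, arXiv:1501.06293.

[S] J.-L. Sauvageot: Sur le produit tensoriel relatif d'espaces de Hilbert, {\it J. Operator Theory} {\bf 9} (1983), 237--252.

[T] M. Takesaki: Theory of Operator Algebras II, Springer, 2003.

[V1] S. Vaes: A Radon--Nikodym theorem for von Neumann algebras, {\it J. Operator Theory} {\bf 46} (2001), 477--489.

[V2] S. Vaes: The unitary implementation of a locally compact quantum group action, {\it J. Funct. Anal.} {\bf 180} (2001), 426--480.

[Val1] J.-M. Vallin: Bimodules de Hopf et poids op\'eratoriels de Haar, {\it J. Operator Theory} {\bf 35} (1996), 39--65.

[Val2] J.-M. Vallin: Unitaire pseudo-multiplicatif associ\'e \`a un groupo\"{\i}de; applications \`a la moyennabilit\'e, {\it J. Operator Theory} {\bf 44} (2000), 347--368.

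\end{document}
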